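\documentclass[fontsize=11pt,a4paper,leqno,parskip=half-,abstract=true]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand\eps{\varepsilon}
\newcommand\mi{\mathrm{i}}
\newcommand\vth{\vartheta}
\renewcommand\rho{\varrho}
\renewcommand\phi{\varphi}
\newcommand\bR{\mathbb{R}}
\newcommand\bT{\mathbb{T}}
\newcommand\cA{\mathcal{A}}
\newcommand\cK{\mathcal{K}}
\newcommand\bth{\boldsymbol{\vartheta}}
\newcommand\bTh{\boldsymbol{\Theta}}
\newcommand\bom{\boldsymbol{\omega}}
\newcommand\bze{\boldsymbol{\zeta}}
\newcommand\bx{\mathbf{x}}
\newcommand\av[1]{\langle #1\rangle}

\begin{document}

\title{\Large Rebellions among non-identical Kuramoto oscillators:\\[2mm]
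a sharp frequency threshold for connection graphs\\[2mm]
and Morse--Smale structural stability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study the Kuramoto model
\[
\dot\vth_j=\omega_j+\tfrac1N\sum_{k=1}^N\sin(\vth_k-\vth_j)
\]
with arbitrary frequencies of mean zero, and put $\eps=\max_j|\omega_j|$.
For $\eps=0$, Dai, Fiedler, and L\'opez-Nieto proved that the attractor of positive order parameter is Morse--Smale, and that its connection graph is the inclusion order of majority sets.
Their result persists for small $\eps$, but comes with no estimate.

\smallskip\noindent
We determine the range of persistence.
For majorities of at least $\alpha N$ oscillators, $\alpha>1/2$, the connection graph is unchanged whenever
\[
\eps<\eps_*(\alpha):=\max_{0\le\gamma\le\pi/2}\ \sin\gamma\,\big(\alpha\cos\gamma-(1-\alpha)\big).
\]
This bound is optimal and does not depend on $N$.
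The sides and times at which the minority oscillators join the majority can be prescribed freely.

\smallskip\noindent
For $\alpha$ below an absolute constant $\alpha_0>1/2$, all heteroclinic orbits are transverse in the entire range $\eps<\eps_*(\alpha)$.
For larger $\alpha$ we prove this for $\eps<\eps_*(\alpha_0)$.
In particular, for all large $N$, the full attractor stays Morse--Smale up to the sharp threshold, which is of order $N^{-3/2}$.
We also show that initial order parameter $R_0>0$ forces phase locking as soon as $\eps\le R_0^{3/2}/30$.
\end{abstract}

\tableofcontents

\section{Introduction}\label{Int}

\subsection{The classical Kuramoto model}

Kuramoto's model \cite{Kur75} couples $N$ phase oscillators through the sines of their phase differences.
We scale the coupling constant to one and let the coordinates rotate with the mean frequency.
Then
\begin{equation}\label{kur}
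\dot\vth_j=\omega_j+\tfrac1N\sum_{k=1}^N\sin(\vth_k-\vth_j),\qquad
\sum_{j=1}^N\omega_j=0,\qquad \eps:=\max_j|\omega_j|.
\end{equation}
Uniform phase shifts commute with \eqref{kur}.
We factor them out and denote the resulting flow on $\bT^{N-1}$ by $\Phi^t$.
Its equilibria are the phase-locked states.

Products and functions of vectors are taken componentwise.
We abbreviate
\[
\av v:=\tfrac1N\sum_{j=1}^Nv_j,\qquad \av v_J:=\tfrac1N\sum_{j\in J}v_j,\qquad \|v\|:=\av{v^2}^{1/2}.
\]
With the \emph{order parameter} $Re^{\mi\Psi}:=\av{e^{\mi\bth}}$, equation \eqref{kur} reads $\dot\vth_j=\omega_j+R\sin(\Psi-\vth_j)$.
In covering space $\bR^N$, the mean $\av\bth$ is conserved and the flow is a gradient flow \cite{vHW93}:
\begin{equation}\label{V}
V:=\tfrac12R^2+\av{\bom\bth},\qquad \dot V=\|\dot\bth\|^2.
\end{equation}
For $\eps>0$, however, $V$ is not a function on the torus.

\subsection{Earlier work}

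Dai, Fiedler, and L\'opez-Nieto \cite{DFL25} describe the case $\eps=0$ in the region $R>0$.
Each set $J$ of more than $N/2$ indices defines a hyperbolic equilibrium, with a ``fat'' cluster $J$ opposite to a ``slim'' cluster $J^c$.
Along heteroclinic orbits, called \emph{rebellions}, slim oscillators defect to the fat cluster.
Two equilibria are connected exactly when their fat sets are nested, and all connections are transverse.
The attractor is therefore Morse--Smale.
Burns, Malajovich, Pugh, Rajapakse, and Smale \cite{BMPRS26} show, also for $\eps=0$, that the closure of each unstable manifold is a torus whose flow is equivalent to a product of circle flows.

Both papers rely on invariant cluster subspaces, which disappear when the frequencies differ.
They reach $\eps>0$ through structural stability.
The admissible size of $\eps$ is then unknown, and may depend on $N$ in any way.
The recent Morse--Smale criterion of \cite{BDO26} concerns discrete networks of identical oscillators.

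For non-identical frequencies, much is known about equilibria and about convergence.
Equilibria and their Morse indices are treated in \cite{AR04,MS05,VM08,BDP12}.
D\"orfler and Bullo \cite{DB11} found the sharp worst-case condition for phase locking.
Ha, Kim, and Ryoo \cite{HKR16,HR20} showed that a concentrated majority stays concentrated and forces phase locking.
The function $\kappa_\alpha$ in \eqref{kappa} below already governs their argument.
These works do not address connections between unstable equilibria, or transversality.
That is our subject.

\subsection{Fat sets and the threshold}\label{Thr}

Fix a real number $1/2<\alpha\le1$, with \emph{margin} $m:=2\alpha-1$.
We call $J\subseteq\{1,\ldots,N\}$ \emph{fat} if $\alpha_J:=|J|/N\ge\alpha$.
The function
\begin{equation}\label{kappa}
\kappa_\alpha(\gamma):=\sin\gamma\,\big(\alpha\cos\gamma-(1-\alpha)\big),\qquad 0\le\gamma\le\pi/2,
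\end{equation}
attains its maximum $\eps_*=\eps_*(\alpha)$ at the unique solution $\beta\in(0,\pi/4]$ of $\alpha\cos2\beta=(1-\alpha)\cos\beta$.
Thus
\begin{equation}\label{rho}
\eps_*=\rho\sin\beta,\qquad \rho:=\alpha\cos\beta-(1-\alpha)=\alpha\sin\beta\tan\beta .
\end{equation}
The threshold $\eps_*$ increases with $\alpha$, and
\begin{equation}\label{sizes}
\tfrac13\beta^2\le\rho\le m\le2\beta^2,\qquad
\tfrac12\,m^{3/2}\le\eps_*\le\tfrac4{3\sqrt3}\,m^{3/2}.
\end{equation}
The first chain follows from \eqref{rho} and $m=\rho+\alpha(1-\cos\beta)$.
For the second, put $q=1-\cos\gamma$, so that $\kappa_\alpha=\sqrt{q(2-q)}\,(m-\alpha q)$.
Insert $q=(1-2^{-1/2})m$ for the lower bound, and maximize $\sqrt{2q}\,(m-q/2)$ for the upper bound.
Inserting $q=2m/3$ shows that the upper bound is accurate up to a factor $1+O(m)$.

Let $U_\alpha\subset\bT^{N-1}$ be the compact set of configurations in which the phases of some fat set lie in a closed arc of length $2\beta$.
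We study the \emph{attractor}
\begin{equation}\label{cA}
\cA_\alpha:=\bigcap_{t\ge0}\Phi^t(U_\alpha).
\end{equation}
For $\eps=0$, it is the union of the unstable manifolds of all equilibria with $R\ge m$.
The choice $\alpha N=\lfloor N/2\rfloor+1$ gives the full attractor of \cite{DFL25}.

\subsection{Outline}

Section \ref{Main} states the results.
Section \ref{Frame} introduces a moving frame with a fixed trapping arc.
Equilibria are treated in section \ref{Equi}, and rebellions in section \ref{Reb}.
The main step is the proof of transversality in section \ref{Trans}.
There, an explicit indefinite quadratic form for the adjoint equation replaces the symmetry arguments of \cite{DFL25}.
Section \ref{Capt} deals with solutions outside $U_\alpha$, and section \ref{Disc} says what remains open.

\section{Main results}\label{Main}

Throughout, $N\ge2$ and the frequency vector $\bom$ in \eqref{kur} are arbitrary.
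We write $\bTh_-\leadsto\bTh_+$ if a nonstationary orbit runs from $\bTh_-$ to $\bTh_+$.

\begin{thm}[Equilibria and connection graph]\label{thmgraph}
Assume $\eps<\eps_*(\alpha)$.
Then $\Phi^t(U_\alpha)\subset\operatorname{int}U_\alpha$ for $t>0$, and the following hold.
\begin{enumerate}[(i)]
\item The equilibria in $U_\alpha$ are in bijection with the fat sets, by $J=\{j\,|\,\cos(\vth_j-\Psi)>0\}$.
The equilibrium $\bTh_J$ is hyperbolic, has Morse index $|J^c|$, and does not depend on $\alpha$.
\item Every solution in $U_\alpha$ converges to some $\bTh_J$, and $\cA_\alpha=\bigcup_{J\,\mathrm{fat}}W^u(\bTh_J)$.
\item For fat sets $J_\pm$, we have $\bTh_{J_-}\leadsto\bTh_{J_+}$ if and only if $J_-\subsetneq J_+$.
\end{enumerate}
\end{thm}

The next theorem refines claim (iii).
Consider the model flow $\bze\mapsto e^t\bze$ on
\[
\cK_\alpha:=\big\{\bze\in(\bR\cup\{\infty\})^N\ \big|\ \{j\,|\,\zeta_j=\infty\}\text{ is fat}\big\},
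\]
where $\bR\cup\{\infty\}$ is a circle.
This space is a union of the template tori of \cite{BMPRS26}.

\begin{thm}[Prescribed rebellions]\label{thmreb}
Assume $\eps<\eps_*(\alpha)$.
Then there is a continuous surjection $\bze:\cA_\alpha\to\cK_\alpha$ with $\bze\circ\Phi^t=e^t\bze$.
On an orbit from $\bTh_{J_-}$ to $\bTh_{J_+}$, it satisfies
\begin{equation}\label{labels}
J_-=\{j\,|\,\zeta_j=\infty\},\qquad J_+^c=\{j\,|\,\zeta_j=0\}.
\end{equation}
\end{thm}

For a rebel $j\in J_+\setminus J_-$, we will define $\zeta_j=\pm e^{-T_j}$.
Here $T_j$ is the time at which the rebel enters the arc of the majority, and the sign records on which side it enters.
Surjectivity therefore says that all sides and all times can be prescribed independently.
For $\eps=0$, sequences of sides were realized in \cite{DFL25} by shadowing.

\begin{thm}[Transverse heteroclinics]\label{thmtrv}
There is an absolute constant $\alpha_0>1/2$ with the following property.
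If
\begin{equation}\label{hyp}
\eps<\eps_*\big(\min\{\alpha,\alpha_0\}\big),
\end{equation}
then $W^u(\bTh_{J_-})$ and $W^s(\bTh_{J_+})$ intersect transversely, for all fat sets $J_\pm$.
\end{thm}

\begin{cor}[Morse--Smale structural stability]\label{corMS}
Under assumption \eqref{hyp}, the flow on $\cA_\alpha$ is Morse--Smale and structurally stable.
It is $C^0$ orbit equivalent to the flow on $\cA_\alpha$ for identical frequencies, by a homeomorphism which preserves the labels $J$ of the equilibria.
\end{cor}

The threshold $\eps_*$ cannot be improved, because a vertex of the connection graph is lost there.

\begin{thm}[Optimality]\label{thmopt}
Let $J$ have $n=\alpha N>N/2$ elements.
Give frequency $\eps$ to $\lfloor n/2\rfloor$ elements of $J$, frequency $-\eps$ to as many others in $J$, and frequency $0$ to all remaining oscillators.
Suppose
\[
\eps>\eps_*(\alpha)\ \text{ for even }n,\qquad \eps>\sqrt{n/(n-1)}\;\eps_*(\alpha)\ \text{ for odd }n.
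\]
Then no equilibrium satisfies $\{j\,|\,\cos(\vth_j-\Psi)>0\}=J$.
\end{thm}

For the full attractor of \cite{DFL25}, the margin is $m=1/N$ for odd $N$ and $m=2/N$ for even $N$.
Hence $\alpha\le\alpha_0$ for large $N$, and the above results combine as follows.

\begin{cor}[The full attractor]\label{corfull}
Let $\alpha N=\lfloor N/2\rfloor+1$, with $N$ larger than an absolute constant.
Then $\cA_\alpha$ is Morse--Smale, and orbit equivalent to the attractor for identical frequencies, for all $\bom$ with
\[
\eps<\eps_*(\alpha)=\tfrac4{3\sqrt3}\,m^{3/2}\,\big(1+O(1/N)\big).
\]
The bound $\eps_*(\alpha)$ is optimal for $N\equiv2,3\pmod4$.
For the other $N$, it is optimal up to a factor $1+O(1/N)$.
\end{cor}

Our attractors are defined by majorities, whereas \cite{DFL25} uses the order parameter.
The next theorem links the two descriptions.

\begin{thm}[Capture]\label{thmcapt}
Let a solution have initial order parameter $R_0>0$, and assume $\eps\le R_0^{3/2}/30$.
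Then it converges to an equilibrium in $\cA_\alpha$, where $2\alpha-1=\tfrac34R_0$.
\end{thm}

Ha and Ryoo \cite{HR20} obtain phase locking for $\max\omega_j-\min\omega_j<R_0^2/1.6$.
Theorem \ref{thmcapt} lowers their exponent $2$ to the exponent $3/2$ of \eqref{sizes}.

One might hope that the dynamics near a concentrated majority remain gradient-like as long as a stable locked state exists.
This is false.

\begin{thm}[Drift despite stable locking]\label{thmdrift}
For every sufficiently large odd $N$, there are frequencies such that \eqref{kur} has a linearly stable equilibrium, and also a nonempty open set of solutions which do not phase-lock.
Along these solutions, $N-1$ oscillators stay within a half circle and the last one drifts.
\end{thm}

\section{A trapping frame}\label{Frame}

In sections \ref{Frame}--\ref{Trans} we assume $\eps<\eps_*(\alpha)$, except in the proof of theorem \ref{thmopt}.
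For $\bx\in\bT^N$ put $c:=\cos\bx$, $s:=\sin\bx$, $A:=\av c$, and $B:=\av s$.
Consider
\begin{equation}\label{x}
\dot x_j=\omega_j+B\,(c_j-\cos\beta)-A\,s_j\,.
\end{equation}
Solutions of \eqref{x} give solutions of \eqref{kur} by
\begin{equation}\label{psi}
\vth_j=x_j+\psi,\qquad \dot\psi=B\cos\beta=R\sin(\Psi-\psi)\cos\beta .
\end{equation}
So the projection $\mathbf P:\bT^N\to\bT^{N-1}$ maps the flow of \eqref{x} to $\Phi^t$.
Let $X\subset\bT^N$ consist of all $\bx$ for which $\{j\,|\,x_j\in[-\beta,\beta]\}$ is fat.
Then $\mathbf PX=U_\alpha$.
Let $\hat\cA$ be the maximal invariant subset of $X$.

\begin{lem}[Trapping arc]\label{lemarc}
On $X$ we have $A\ge\rho$, and $\pm\dot x_j<0$ whenever $x_j=\pm\beta$.
The set $X$ is forward invariant, and $\Phi^t(U_\alpha)\subset\operatorname{int}U_\alpha$ for $t>0$.
Moreover, $\mathbf P:\hat\cA\to\cA_\alpha$ is a homeomorphism.
\end{lem}

\begin{proof}
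On $X$ we have $A\ge\alpha\cos\beta-(1-\alpha)=\rho$.
At $x_j=\pm\beta$ the $B$-term in \eqref{x} vanishes, so that $\pm\dot x_j\le\eps-\rho\sin\beta<0$.
Every coordinate in the closed arc therefore moves into the open arc and stays there.
This proves the invariance claims.

The forward images of $X$ are nested and compact, so $\mathbf P\hat\cA=\cA_\alpha$.
Two entire solutions in $X$ with the same projection can be written as $\bth-\psi_1$ and $\bth-\psi_2$.
Both $\psi_1$ and $\psi_2$ solve \eqref{psi} and lie in the arc $\{\psi\,|\,R\cos(\Psi-\psi)\ge\rho\}$.
On that arc, the $\psi$-derivative of the right hand side of \eqref{psi} is at most $-\rho\cos\beta$.
The distance of $\psi_1$ and $\psi_2$ is thus bounded, and decays at a uniform exponential rate, on all of $\bR$.
Hence it vanishes.
So $\mathbf P$ is injective on the compact set $\hat\cA$.
\end{proof}

For fat $J$, put $\rho_J:=\alpha_J\cos\beta-(1-\alpha_J)\ge\rho$.
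We will use
\begin{equation}\label{rhoJ}
\alpha_J\sin\beta\tan\beta\le\tfrac12(\rho+\rho_J)\le\rho_J\,.
\end{equation}
Indeed, equality holds for $\alpha_J=\alpha$, and the slopes in $\alpha_J$ satisfy $\sin\beta\tan\beta\le\frac12(1+\cos\beta)$.

\section{Equilibria}\label{Equi}

We follow the self-consistency approach of \cite{AR04,MS05,VM08,BDP12}.
Given $J$, let $\sigma_j=1$ on $J$ and $\sigma_j=-1$ on $J^c$.
For $r>\eps$ define
\begin{equation}\label{H}
H_J(r):=\Big\langle\sigma\sqrt{1-\bom^2/r^2}\,\Big\rangle-r .
\end{equation}
Since $\av\bom=0$, the zeros $R$ of $H_J$ correspond to the equilibria with $R>\eps$ and sign pattern $J$.
Their phases $x_j=\vth_j-\Psi$ satisfy $s_j=\omega_j/R$ and $\sigma_jc_j>0$.

\begin{lem}[Morse index]\label{lemindex}
If $H_J(R)=0$ and $H_J'(R)<0$, then the associated equilibrium is hyperbolic in $\bT^{N-1}$, with Morse index $|J^c|$.
Its positive eigenvalues are at least $\min_{j\in J^c}R|c_j|$.
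\end{lem}

\begin{proof}
The linearization on $\bR^N$ is the symmetric matrix $\mathbf L=-\mathbf D+\mathbf E\mathbf E^{\mathsf T}$.
Here $\mathbf D=\operatorname{diag}(Rc_j)$, and $\mathbf E$ has the two columns $N^{-1/2}c$ and $N^{-1/2}s$.
The symmetric block matrix
\[
\begin{pmatrix}\mathbf D&\mathbf E\\ \mathbf E^{\mathsf T}&\mathbf{id}_2\end{pmatrix}
\]
has the Schur complements $-\mathbf L$ and
\[
\mathbf{id}_2-\mathbf E^{\mathsf T}\mathbf D^{-1}\mathbf E=\operatorname{diag}\big(0,\,1-\av{s^2/c}/R\big)=\operatorname{diag}\big(0,-H_J'(R)\big).
\]
Compare the two resulting counts of inertia.
They show that $\mathbf L$ has exactly $|J^c|$ positive eigenvalues, and that its kernel consists of the uniform shifts only.
The lower bound follows from $\mathbf L\ge-\mathbf D$ and the min-max principle.
\end{proof}

\begin{prop}[Equilibria in the frame]\label{propeq}
System \eqref{x} has exactly one equilibrium $\bx^J\in X$ for each fat set $J$, and no others in $X$.
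It satisfies $|x_j|<\beta$ on $J$ and $|x_j-\pi|<\beta$ on $J^c$.
Both $\bx^J$ and $\bTh_J:=\mathbf P\bx^J$ are hyperbolic, with Morse index $|J^c|$.
Their positive eigenvalues exceed $\rho\cos\beta$.
\end{prop}

\begin{proof}
At an equilibrium of \eqref{x}, all $\dot\vth_j$ equal $\dot\psi$.
Averaging gives $\dot\psi=0$.
Hence $B=0$, $A=R\ge\rho$, and $|s_j|=|\omega_j|/R<\sin\beta$.
The set $J=\{j\,|\,c_j>0\}$ is fat, and $H_J(R)=0$.
Conversely, each fat $J$ and each zero $R\ge\rho$ of $H_J$ define an equilibrium in $X$.

For $r\ge\rho$ we have $\eps/r<\sin\beta$.
With \eqref{rhoJ}, this gives
\[
H_J(r)>\rho_J-r,\qquad rH_J'(r)<\alpha_J\sin\beta\tan\beta-r\le\rho_J-r .
\]
So $H_J$ is positive on $[\rho,\rho_J]$, and then decreases to $-\infty$ with negative derivative.
It has exactly one zero in $[\rho,\infty)$, and lemma \ref{lemindex} applies.
System \eqref{x} has one additional eigenvalue $-R\cos\beta$, in the direction of uniform shifts.
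\end{proof}

This zero is the largest zero of $H_J$, so $\bTh_J$ does not depend on $\alpha$.
With lemma \ref{lemarc}, we have proved theorem \ref{thmgraph}(i).

\begin{proof}[\textbf{Proof of theorem \ref{thmopt}}]
Suppose such an equilibrium exists.
Put $\alpha':=2\lfloor n/2\rfloor/N$ and $\sin\gamma:=\eps/R$, with $0<\gamma<\pi/2$.
Then $H_J(R)=0$ reads
\[
\eps=\sin\gamma\,\big(m-\alpha'(1-\cos\gamma)\big).
\]
Define $\gamma'\le\gamma$ by $\alpha(1-\cos\gamma')=\alpha'(1-\cos\gamma)$.
Then $\sin^2\gamma\le(\alpha/\alpha')\sin^2\gamma'$.
Therefore $\eps\le\sqrt{\alpha/\alpha'}\,\kappa_\alpha(\gamma')\le\sqrt{\alpha/\alpha'}\,\eps_*$, contrary to our assumption.
\end{proof}

\section{Rebellions}\label{Reb}

By lemma \ref{lemarc}, each coordinate of a solution in $X$ meets the endpoints $\pm\beta$ at most once, and transversely.
We can therefore lift all coordinates to $[-\beta,2\pi+\beta]$.
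For entire solutions we choose $x_j\in[-\beta,\beta]$ if $x_j$ always lies in the arc.
Otherwise we choose $x_j\in(\beta,2\pi-\beta)$ as long as $x_j$ lies outside the arc.

\begin{lem}[Monotonicity of fat sets]\label{lemmon}
Every solution in $X$ converges to some $\bx^{J_+}$ for $t\to+\infty$.
Every solution in $\hat\cA$ also converges to some $\bx^{J_-}$ for $t\to-\infty$.
Moreover $J_-\subseteq J_+$, with equality only for stationary solutions.
\end{lem}

\begin{proof}
Since $\av\bth$ is constant, $\psi=\av\bth-\av\bx$ and $\bth$ are bounded in covering space.
By \eqref{V} and LaSalle's principle, the limit sets of $\bth$ consist of equilibria.
The limit sets of $\bx$ lie in $\hat\cA$, where $\mathbf P$ is a conjugacy.
They are connected, so each of them is one of the finitely many $\bx^J$.

Coordinates in $J_-$ lie in the arc for $t\ll0$, hence for all $t$.
This shows $J_-\subseteq J_+$.
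If $J_-=J_+$, then no coordinate enters the arc, and the lifts satisfy $\bx(-\infty)=\bx(+\infty)$.
Conservation of $\av\bth$ gives $\bth(-\infty)=\bth(+\infty)$ in $\bR^N$.
So $V$ is constant, and the solution is stationary.
\end{proof}

Each $\bTh_J$ is interior to $U_\alpha$, so $W^u(\bTh_J)\subseteq\cA_\alpha$.
Lemma \ref{lemmon} therefore proves theorem \ref{thmgraph}(ii) and the ``only if'' part of (iii).
The ``if'' part follows from theorem \ref{thmreb}.

\begin{proof}[\textbf{Proof of theorem \ref{thmreb}}]
We identify $\cA_\alpha$ with $\hat\cA$.
For the solution with initial value $\bx\in\hat\cA$, define
\[
\zeta_j(\bx):=\begin{cases}
\infty,&\text{if $x_j(t)$ lies in the open arc for all $t$},\\
\pm e^{-T_j},&\text{if }x_j(T_j)=\pm\beta\bmod2\pi,\\
0,&\text{if $x_j(t)$ never meets the closed arc}.
\end{cases}
\]
Then $\bze\circ\Phi^t=e^t\bze$, and \eqref{labels} holds.
Continuity at finite $T_j$ follows from the transverse crossing.
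If $\zeta_j(\bx)=0$ and $T>0$ is given, then the $j$-th coordinates of nearby solutions are still outside the arc at time $T$.
Hence they satisfy $|\zeta_j|<e^{-T}$.
The case $\zeta_j(\bx)=\infty$ is analogous, with time $-T$.
The same argument gives joint continuity in $\bx$ and $\bom$.

It remains to prove surjectivity.
Fix a fat set $J$ with $d:=|J^c|\ge1$.
We replace $\bom$ by $\tau\bom$, for $0\le\tau\le1$, and keep $\beta$ fixed.
The local unstable manifolds of the hyperbolic equilibria $\bx^J$ are graphs over their unstable eigenspaces.
They provide a continuous family of embeddings $\iota_\tau$ of the closed unit ball of $\bR^d$, with $\iota_\tau(0)=\bx^J$.
Let $F_\tau$ collect the $J^c$-components of $\bze\circ\iota_\tau$.
This is a continuous family of maps into $\bR^d$.
By lemma \ref{lemmon}, each $F_\tau$ vanishes at the origin only.

For $\tau=0$, the reflection $\bx\mapsto-\bx$ commutes with \eqref{x}, fixes $\bx^J$, and reverses the sign of $\bze$.
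By uniqueness of the local unstable manifold, we can choose $\iota_0$ to commute with the reflection.
Then $F_0$ is odd.
Borsuk's theorem states that an odd continuous map of the ball, without zeros on the boundary, has odd Brouwer degree \cite{Dei85}.
By homotopy invariance, $F_1$ has odd degree too.
Its image therefore contains a neighborhood of the origin.
Applying the flow, we attain all of $\bR^d$ on $W^u(\bx^J)$.
\end{proof}

\section{Transversality}\label{Trans}

We prove theorem \ref{thmtrv} and corollary \ref{corMS}.
For $\alpha>\alpha_0$, assumption \eqref{hyp} and theorem \ref{thmgraph} give $\cA_\alpha\subseteq\cA_{\alpha_0}$.
By \eqref{sizes}, it is therefore enough to prove transversality for all $\eps<\eps_*(\alpha)$, whenever $\beta$ is smaller than some absolute constant.
In this section, $C$ and the constants in $O(\cdot)$ are absolute.
In particular, they do not depend on $N$, $\alpha$, $\bom$, or the orbit.

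We will construct an indefinite quadratic form which, after an exponential rescaling, increases along solutions of the adjoint equation.
Such forms are a classical tool in hyperbolic dynamics \cite{Lew80}.
Our form gives positive weight to oscillators near the fat cluster, and negative weight to those near its antipode.

\subsection{A weight function}

For an angle $x$ and a real parameter $\xi$, put $v:=\sin(x/2)$ and $u:=\cos(x/2)-\xi v$.
Define
\begin{equation}\label{gh}
g(x,\xi):=u^4-3u^2v^2-3v^4,\qquad h(x,\xi):=u^4+3v^4+\xi\,(2u^3v-3uv^3).
\end{equation}
Both functions are smooth and $2\pi$-periodic in $x$.
We write $c=\cos x$ and $s=\sin x$.

\begin{lem}[Properties of the weight]\label{lemg}
There are absolute constants $h_0,\xi_0>0$ such that the following hold.
\begin{enumerate}[(i)]
\item For all real $A,B$,
\[
\tfrac12\big(B(c-1)-As\big)\,\partial_xg+\tfrac12B\,\partial_\xi g+(Ac+Bs)\,g=Ah .
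\]
\item For $\xi^2\le3$ we have $h\ge h_0$, \ $g(0,\xi)=h(0,\xi)=1$, and $|gc+c-2|\le C(|s|+|\xi|)$.
\item For $|\xi|\le\xi_0$ and $0\le\delta\le1/10$ we have $h+\delta g\ge h_0/2$ and
\[
\tfrac14(1+g)^2(1-c)\le\tfrac45(h+\delta g).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $\dot x=B(c-1)-As$ and $\dot\xi=B$, and put $D:=Ac+Bs$.
The half-angle formulas give
\[
\dot v=-\tfrac12(A+D)\,v,\qquad \dot u=-\tfrac12(A+D)\,u+A\,(u+\xi v).
\]
Since $g$ is a homogeneous quartic in $u,v$, we obtain
\[
\tfrac12\dot g+Dg=A\big(\tfrac12(u+\xi v)\,\partial_ug-g\big)=Ah .
\]
This proves (i).

For (ii), note that $u$ and $v$ never vanish together, and
\[
h=\big(u^2+\xi uv-\tfrac32v^2\big)^2+(3-\xi^2)\,u^2v^2+\tfrac34v^4 .
\]
Hence $h$ has a positive minimum $h_0$ on $\xi^2\le3$.
At $x=0$ we have $u=1$ and $v=0$.
Since $g(\pi,0)=-3$, the function $gc+c-2$ vanishes at $(x,\xi)=(0,0)$ and $(\pi,0)$.
This proves (ii).

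For (iii), consider $\xi=0$ first, and put $p:=u^2$, $q:=v^2$.
Then $p+q=1$, \ $1-c=2q$, \ $h=p^2+3q^2$, and $1+g=2p^2-pq-2q^2$.
We compare coefficients:
\begin{align*}
\tfrac14(1+g)^2(1-c)&=\tfrac12\big(4p^4q-4p^3q^2-7p^2q^3+4pq^4+4q^5\big)\\
&\le\tfrac23\big(p^5+3p^4q+6p^3q^2+10p^2q^3+9pq^4+3q^5\big)\\
&=\tfrac23(p+q)^3h=\tfrac23h .
\end{align*}
Also $g+\frac32h=\frac52p^2-3pq+\frac32q^2\ge0$, so that $h+\delta g\ge\frac{17}{20}h$.
Since $\frac45\cdot\frac{17}{20}>\frac23$, both claims of (iii) hold strictly at $\xi=0$.
By compactness, they persist for small $|\xi|$.
\end{proof}

\subsection{Estimates along a rebellion}

Fix a heteroclinic solution $\bx(t)\in\hat\cA$, with source $\bx^J$ and with the lifts of section \ref{Reb}.
The parameter $\xi$ will be the total displacement of the frame:
\[
\xi(t):=\psi(t)-\psi(-\infty)=-\av{\bx(t)-\bx(-\infty)} .
\]

\begin{lem}[A priori bounds]\label{lemapriori}
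For all $t$,
\begin{gather}
\av{s^2}_J\le\tfrac12(\rho+\rho_J),\qquad \av{1+c}_{J^c}\le A-\rho_J,\qquad \|s\|^2\le2A,\label{ap1}\\
|\xi|\le\pi/2+2\beta,\qquad |\xi|\le C\sqrt A,\label{ap2}\\
\dot x_j=B(c_j-1)-As_j+O(\beta A),\qquad \dot\xi=B+O(\beta A).\label{ap3}
\end{gather}
\end{lem}

\begin{proof}
On $J$ we have $|x_j|\le\beta$.
The first bound in \eqref{ap1} thus follows from \eqref{rhoJ}.
The second follows from $\av{1+c}=1+A$ and $\av{1+c}_J\ge1+\rho_J$.
Together with $s^2\le2(1+c)$ on $J^c$, they imply the third.

Proposition \ref{propeq} gives $|\xi|\le2\beta+\av{|\bx-\pi|}_{J^c}$.
More precisely, the terms in $J$ contribute at most $2\beta\alpha_J$, and each term in $J^c$ is at most $|x_j-\pi|+\beta\le\pi+2\beta$.
Since $|J^c|<N/2$, this proves the first bound in \eqref{ap2}.
For the second, use $|x-\pi|^2\le C(1+\cos x)$ on $[-\beta,2\pi+\beta]$, then \eqref{ap1} and $\beta^2\le3\rho\le3A$.

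Finally $|\omega_j|\le\beta\rho\le\beta A$, and $|B|(1-\cos\beta)\le\sqrt{2A}\,\beta^2/2\le C\beta A$.
This proves \eqref{ap3}.
\end{proof}

From now on, $\beta$ is so small that $\pi/2+2\beta\le\sqrt3$.

\subsection{The adjoint equation}

The variational equation $\dot y=\mathbf L(t)y$ of \eqref{kur} is symmetric and preserves $\av y=0$.
Its adjoint $\dot w=-\mathbf L(t)w$ reads
\begin{equation}\label{adj}
\dot w_j=D_jw_j-f_j,\qquad \av w=0 .
\end{equation}
Here
\begin{gather*}
D_j:=R\cos(\Psi-\vth_j)=Ac_j+Bs_j,\qquad Y:=\av{we^{\mi\bth}},\\
f_j:=\operatorname{Re}(Ye^{-\mi\vth_j})=ac_j+bs_j,\qquad a:=\av{cw},\qquad b:=\av{sw}.
\end{gather*}
Note that $|Y|^2=\av{wf}$ and $|Y|\le\|w\|$.
From \eqref{kur} and \eqref{adj} we obtain
\[
\tfrac d{dt}\big(w_je^{\mi\vth_j}\big)=Re^{\mi\Psi}w_j-f_je^{\mi\vth_j}+\mi\,\omega_jw_je^{\mi\vth_j}.
\]
The first term averages to zero.
This cancellation reflects the M\"obius structure of identical oscillators \cite{WS94,MMS09}.
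It implies
\begin{equation}\label{Y}
\tfrac12\tfrac d{dt}|Y|^2\le-\|f\|^2+\eps\|w\|^2 .
\end{equation}
With $g=g(x_j,\xi)$ and $h=h(x_j,\xi)$, define
\[
Q:=\av{gw^2}-\mu|Y|^2,\qquad \lambda:=\rho/10 .
\]

\begin{lem}[Monotone quadratic form]\label{lemQ}
There are absolute constants $\mu\ge1$ and $\beta_0>0$ such that, for $\beta\le\beta_0$, every nonzero solution of \eqref{adj} satisfies $\frac12\dot Q+\lambda Q>0$ for all $t$.
\end{lem}

\begin{proof}
By lemma \ref{lemg}(i) and \eqref{ap3},
\[
\tfrac12\tfrac d{dt}\av{gw^2}=A\av{hw^2}-\av{gwf}+O(\beta A)\|w\|^2 .
\]
We combine this with \eqref{Y} and with $\lambda|Y|^2\le\frac12\|f\|^2+\frac12\lambda^2\|w\|^2$.
Since $\eps+\lambda^2\le C\beta A$, we obtain
\begin{equation}\label{Qdot}
\tfrac12\dot Q+\lambda Q\ \ge\ \av{\tilde hw^2}-\av{gwf}+\tfrac\mu2\|f\|^2-C\mu\beta A\|w\|^2,\qquad \tilde h:=Ah+\lambda g .
\end{equation}
We distinguish two cases, by an absolute constant $0<A_0\le3/8$.
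It is chosen so small that $A\le A_0$ implies $|\xi|\le\xi_0$; see \eqref{ap2}.

\emph{Case $A\ge A_0$.}
Here $\tilde h\ge h_0A_0-C\beta^2$ and $|\av{gwf}|\le\frac\mu2\|f\|^2+C\mu^{-1}\|w\|^2$.
The right hand side of \eqref{Qdot} is therefore at least
\begin{equation}\label{case1}
\big(h_0A_0-C\mu^{-1}-C\mu\beta\big)\,\|w\|^2 .
\end{equation}

\emph{Case $A\le A_0$.}
Lemma \ref{lemg}(iii) applies with $\delta=\lambda/A\le1/10$.
In particular $\tilde h\ge h_0A/2$.
We estimate the two terms of $\av{gwf}=a\av{gcw}+b\av{gsw}$ separately.

For the first term, \eqref{ap1} gives $\|c\|\ge1/2$ and $|b|\,\|s\|\le2A\|w\|$.
Hence $|a|\le2\|f\|+4A\|w\|$.
By lemma \ref{lemg}(ii) and lemma \ref{lemapriori}, we have $\|gc+c-2\|\le C\sqrt A$.
Using $\av w=0$, we conclude
\begin{equation}\label{aterm}
\begin{aligned}
a\av{gcw}&=a\av{(gc+c-2)w}-a^2\ \le\ C\sqrt A\,|a|\,\|w\|\\
&\le\tfrac\mu2\|f\|^2+C\big(\mu^{-1}+\sqrt{A_0}\,\big)A\|w\|^2 .
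\end{aligned}
\end{equation}

For the second term, the Cauchy--Schwarz inequality gives
\begin{equation}\label{bterm}
b\av{gsw}\le\big\langle\tfrac12(1+g)\,sw\big\rangle^2\le\Sigma\cdot\av{\tilde hw^2},\qquad
\Sigma:=\Big\langle\frac{(1+g)^2s^2}{4\tilde h}\Big\rangle .
\end{equation}
On $J$, both $g$ and $h$ equal $1+O(\beta)$.
The terms of $\Sigma$ are at most $(1+C\beta)s_j^2/(A+\lambda)$ there.
On $J^c$, we write $s_j^2=(1-c_j)(1+c_j)$.
By lemma \ref{lemg}(iii), the terms are at most $\frac45(1+c_j)/A$ there.
With \eqref{ap1} and $r:=\rho/A\in(0,1]$, we obtain
\begin{align*}
\Sigma&\le(1+C\beta)\left(\frac{\rho+\frac12(\rho_J-\rho)}{A+\lambda}+\frac45\,\frac{A-\rho_J}A\right)\\
&\le(1+C\beta)\left(\frac{10r}{10+r}+\frac45(1-r)\right)\ \le\ (1+C\beta)\,\frac{10}{11}\,.
\end{align*}
The last step holds because the bracket increases with $r$, by $100/121>4/5$.
So $\Sigma\le11/12$ for small $\beta$.
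By \eqref{aterm} and \eqref{bterm}, the right hand side of \eqref{Qdot} is at least
\begin{equation}\label{case2}
\big(h_0/24-C\sqrt{A_0}-C\mu^{-1}-C\mu\beta\big)\,A\|w\|^2 .
\end{equation}

We now choose $A_0$ small, then $\mu$ large, and then $\beta_0$ small.
This makes both \eqref{case1} and \eqref{case2} positive.
\end{proof}

Without the shift $\lambda$, the bound for $\Sigma$ would lose its margin at $r=1$.
This is the fold at which the equilibrium of theorem \ref{thmopt} disappears.
The shift is affordable because the unstable eigenvalues of the target stay away from zero.

\begin{proof}[\textbf{Proof of theorem \ref{thmtrv}}]
Choose $\alpha_0>1/2$ with $3(2\alpha_0-1)\le\beta_0^2$.
By \eqref{sizes}, $\alpha\le\alpha_0$ implies $\beta\le\beta_0$.
Suppose a heteroclinic orbit is not transverse.
Then a nonzero solution $w$ of \eqref{adj} is orthogonal to the tangent spaces of the unstable and stable manifolds, all along the orbit.

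We use the standard consequence of the exponential dichotomies on both half lines \cite{Pal84}.
Such a solution tends to zero for $t\to-\infty$.
For $t\to+\infty$ it is $O(e^{-\nu t})$, for any $\nu$ below the smallest positive eigenvalue at the target.
By proposition \ref{propeq}, we may take $\nu=\rho\cos\beta>\lambda$.
Hence $e^{2\lambda t}Q\to0$ for both $t\to\pm\infty$.
But $e^{2\lambda t}Q$ is strictly increasing, by lemma \ref{lemQ}.
This contradiction proves the theorem.
\end{proof}

\begin{proof}[\textbf{Proof of corollary \ref{corMS}}]
By theorems \ref{thmgraph} and \ref{thmtrv}, the attractor consists of finitely many hyperbolic equilibria and transverse heteroclinic orbits, without cycles.
So it is Morse--Smale.
We invoke the structural stability theorem \cite{PS70}, in its form for attractors \cite[chapter 6]{HMO02}.
It states that, for every $C^1$-close vector field, the nearby attractor is orbit equivalent to the given Morse--Smale attractor, by a homeomorphism close to the identity.
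Assumption \eqref{hyp} holds along the whole segment $\tau\bom$, $0\le\tau\le1$, with the same trapping region $U_\alpha$.
Finitely many such equivalences therefore lead from $\tau=0$ to $\tau=1$.
Each of them preserves the labels $J$.
\end{proof}

\section{Capture and drift}\label{Capt}

\begin{proof}[\textbf{Proof of theorem \ref{thmcapt}}]
Let $r=2^\ell R_0$ be the largest number of this form which $R(t)$ reaches for $t\ge0$.
Then $R(t)<2r$ for all $t\ge0$, and $\eps\le r^{3/2}/30$.
Put $\phi_j:=\vth_j-\Psi$.
As in \cite{HR20}, we start from
\[
\dot R=R\|\sin\phi\|^2-\av{\bom\sin\phi}\ \ge\ \|\sin\phi\|\,\big(R\|\sin\phi\|-\eps\big).
\]
As long as $R\ge r$ and $\|\sin\phi\|^2\ge r/225$, this gives $\dot R\ge r^2/450$.
So there is a time $t_0$ with $R\ge r$ and $\|\sin\phi\|^2\le r/225$.

At time $t_0$, let $J:=\{j\,|\,|\phi_j|\le1/5\}$.
On $J^c$ we have $1+\cos\phi_j\le51\sin^2\phi_j$.
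Since $1+R=\av{1+\cos\phi}$, it follows that
\[
2\alpha_J-1\ge r-\tfrac{51}{225}r\ge\tfrac34r,\qquad\text{and}\qquad \av{\phi^2}_J\le r/200 .
\]
We now use the frame $x_j=\vth_j-\psi$ with $\dot\psi=B$ and $\psi(t_0)=\Psi(t_0)$.
Then $\dot x_j=\omega_j+B(c_j-1)-As_j$, with $|B|<2r$ and $A(t_0)\ge r$.
As long as $A\ge r/2$ and $|x_j|\le1/5$, we have
\[
\operatorname{sign}(x_j)\,\dot x_j\le\eps+rx_j^2-\tfrac r2|s_j|\le\eps-\tfrac r4|x_j| .
\]
Note that $4\eps/r\le\frac2{15}\sqrt r<\frac15$.
While $A\ge r/2$, therefore, $|x_j(t)|\le\max\{|x_j(t_0)|,\frac2{15}\sqrt r\}$ on $J$.
This in turn gives
\[
A\ge2\alpha_J-1-\tfrac12\av{\bx^2}_J\ge\tfrac34r-\tfrac12\big(\tfrac1{200}+\tfrac4{225}\big)r>\tfrac r2 .
\]
So the estimates hold for all $t\ge t_0$, and $\limsup|x_j(t)|\le\frac2{15}\sqrt r$ on $J$.

For the margin $m=\frac34r$, the set $J$ is fat.
Moreover \eqref{sizes} gives $\beta>\frac2{15}\sqrt r$ and $\eps_*>\eps$.
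The solution therefore enters the trapping region for that margin, and converges to an equilibrium $\bTh_{J'}$ with $2\alpha_{J'}-1\ge\frac34r$.
Since $r\ge R_0$, the set $J'$ is also fat for the margin $\frac34R_0$, where $\eps<\eps_*$ holds as well.
Theorem \ref{thmgraph} completes the proof.
\end{proof}

\begin{proof}[\textbf{Proof of theorem \ref{thmdrift}}]
Let $N=2n+1$ and $\delta:=1/N=25\eta^{3/2}$.
We take two groups of $n$ oscillators with frequencies $\pm\omega$, and a single oscillator with frequency $\nu$, where
\[
\omega:=\tfrac12(1-\delta)\cos4\eta,\qquad \nu:=\cos(\pi/4-4\eta).
\]
Subtracting the mean frequency does not affect phase differences.
Suppose first that the groups are clusters at $\psi\pm\gamma$, with the single oscillator at $\psi+\phi$.
Then
\[
\dot\phi=p:=\nu-\cos\gamma\sin\phi,\qquad
\dot\gamma=F-\delta\sin\gamma\cos\phi,\qquad F:=\omega-\tfrac12(1-\delta)\sin2\gamma .
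\]
Write $\gamma=\pi/4-\eta y$.
For bounded $y$ and $N\to\infty$, we have $F=\eta^2(y^2-4+o(1))$.

We first find the stable equilibrium.
On the branch $p=0$, $\cos\phi>0$, we have $\dot\gamma=\omega>0$ at $\gamma=0$, and $\dot\gamma=\eta^2(21-25+o(1))<0$ at $y=5$.
This sign change persists if all frequencies are multiplied by a factor slightly above one.
It yields an equilibrium, at which all $\cos(\vth_j-\Psi)$ are positive.
So $H_J$ has a zero for the enlarged frequencies and $J=\{1,\ldots,N\}$.
For the original frequencies, $H_J$ is positive at that point.
Since $H_J$ is concave, it has a zero with $H_J'<0$.
Lemma \ref{lemindex} gives linear stability.

Next consider the strip $1/2\le y\le7/2$.
There $p\ge\eta/C$ and $|\cos\phi|\le C\sqrt p$.
The function $E:=\gamma-\delta\tan\gamma\,\log p$ satisfies $E=\pi/4-\eta(y+o(1))$.
In its derivative, the terms $\delta\sin\gamma\cos\phi$ cancel:
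\[
\dot E=F+O(\delta|\dot\gamma|/p)=F+O(\eta^{5/2})=\eta^2(y^2-4+o(1)).
\]
For large $N$, the vector field therefore points strictly into the region $\pi/4-3\eta\le E\le\pi/4-\eta$ of the strip.
In that region, $\dot\phi$ has a positive lower bound.

Finally, we allow each group to have a small diameter $d$, and define $\gamma,\phi$ from one member of each group.
The equations for $\gamma,\phi$ change by $O(d)$.
A phase difference $\ell$ within a group obeys
\[
\dot\ell=-2\sin(\ell/2)\,\big(\cos^2\gamma+O(\delta+d)\big),
\]
so the diameters do not grow.
For small $d$, the trapping region thus persists.
It has nonempty interior in $\bT^{N-1}$, and $\phi(t)\to\infty$ on it.
\end{proof}

\section{Discussion}\label{Disc}

Theorems \ref{thmgraph}, \ref{thmreb}, and \ref{thmopt} settle the persistence of the connection graph for all $N$ and all $\alpha$.
The threshold is exact when $\alpha N$ is even, and exact up to the factor $\sqrt{n/(n-1)}$ when $n=\alpha N$ is odd.
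At $\alpha=1$ it reduces to the locking condition $\eps<1/2$, which agrees with \cite{DB11}.
Theorem \ref{thmreb} is a semiconjugacy onto a model flow, in the spirit of \cite{McM96}.

For transversality, we reach the sharp threshold when $\alpha\le\alpha_0$.
This covers the full attractor of \cite{DFL25} for all large $N$.
We have not computed $\alpha_0$.
For $\alpha>\alpha_0$, we have not proved transversality in the window
\[
\eps_*(\alpha_0)\le\eps<\eps_*(\alpha).
\]
Our range there is optimal only up to an absolute factor.
The obstacle is that the frequency terms in \eqref{ap3} and \eqref{Y} are no longer small.
We expect the Morse--Smale property to hold in this window too.

We say nothing about the region $R<(30\eps)^{2/3}$ outside the sets $U_\alpha$, which replaces the repeller $R=0$ of identical oscillators.
In particular, we do not decide the conjecture recorded in \cite{HR20}, that almost all solutions lock once the coupling exceeds a fixed multiple of the frequency diameter.
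Theorem \ref{thmdrift} does not contradict it, because the diameter in that example exceeds the coupling.
It does show that the existence of a stable locked state is not enough for almost global locking.

\end{document}
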